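# Automorphisms of prime order of O'Grady tenfolds have fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof that no Enriques manifold is covered by a hyper-Kähler manifold of OG10 type, a theorem stated by Billi, Giovenzana, Giovenzana and Grossi. Their cohomological formula follows from one application of Schur's lemma. Factoring it shows that their argument leaves two cases of order three open. We exclude both at once by finding an invariant $\mathbb P^5$ in a birational model.

## 1. Results and previous work

An *Enriques manifold* is a connected, non-simply connected complex manifold whose universal cover is compact hyper-Kähler [OS]. Pacienza and Sarti [PS] asked whether the cover can be of OG10 type.

Let $X$ be of OG10 type. With the Beauville–Bogomolov form $q$, the lattice $H^2(X,\mathbb Z)$ is $U^3\oplus E_8^2\oplus A_2$ [Ra], where root lattices are negative definite. Put $V=H^2(X,\mathbb Q)\oplus U_{\mathbb Q}$. The Looijenga–Lunts–Verbitsky (LLV) algebra of $X$ is $\mathfrak{so}(V)$ [LL], and by [GKLR, Theorem 1.2] there is an isomorphism of $\mathfrak{so}(V)$-modules
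$$H^*(X,\mathbb Q)\cong V_{(5)}\oplus V_{(2,2)}.\tag{1}$$
The summands are the kernels of the surjective contractions
$$\operatorname{Sym}^5V\to \operatorname{Sym}^3V,\qquad \mathbb S_{(2,2)}V\to \operatorname{Sym}^2V,$$
where $\mathbb S_{(2,2)}$ is the Schur functor. In particular, $O(V)$ acts on them. The cohomology lies in even degrees and has dimension $176904$.

For $g\in\operatorname{Aut}(X)$, let $\gamma=g^*\oplus\mathrm{id}_U\in O(V)$. Write $L(g)$ for the Lefschetz number and $\rho$ for the rank of $H^2(X,\mathbb Z)^g$.

**Theorem A.** *Let $g$ have finite order $d$. There is a sign $\varepsilon$ with $\varepsilon^d=1$ such that $g^*$ acts as $\gamma$ on $V_{(5)}$ and as $\varepsilon\gamma$ on $V_{(2,2)}$. Hence*
$$\dim H^*(X,\mathbb Q)^g=\dim V_{(5)}^{\gamma}+\dim V_{(2,2)}^{\varepsilon\gamma}.$$
*For $d=2,3$ this dimension is $\bigl(176904+(d-1)L(g)\bigr)/d$. If $d=2$ and $t=2\rho-22$, then*
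$$120\,L(g)=t^5+260t^3+9864t+10\varepsilon\,(t^4-10t^2+1872).\tag{2}$$
*If $d=3$, then $\rho=2r$ is even and*
$$L(g)=\tfrac{27}{40}(r-3)(r-4)(3r^3-9r^2-34r+160).\tag{3}$$

**Theorem B.** *Every automorphism of prime order of a manifold of OG10 type has a fixed point. Equivalently, no Enriques manifold has universal cover of OG10 type.*

The two formulations are equivalent because a nontrivial finite deck group contains an element of prime order.

### The previous proof

Theorems A and B correspond to Theorem 1.2 and Corollary 1.3 of [BGGG]; all references are to the arXiv text. That paper counts invariant vectors in several tensor spaces and compares the total with $176904/d$. Its conclusion is quoted in later work, for example [PS, FRTV]. I know of no other proof.

**That proof is incomplete for $d=3$.** It asserts that the polynomial in row (c) of its Table 1,
$$f(r)=\tfrac{27}{20}r^5-\tfrac{27}{2}r^4+\tfrac{117}{4}r^3+\tfrac{261}{2}r^2-\tfrac{3438}{5}r+59832,$$
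does not take the value $176904/3=58968$ at an integer. The polynomial is correct, but
$$f(3)=f(4)=58968.$$
Thus the count does not exclude invariant lattices of rank $6$ or $8$.

Theorem A also corrects two slips in even order.

- Case (b) of [BGGG, Theorem 1.2] prints $-\dim V_{(2,2)}^{\gamma}$, where its own Proposition 3.3 gives $+\dim V_{(2,2)}^{-\gamma}$.
- Formula (2) reproduces rows (a) and (b) of the table, except that their constant terms should be $64176$ and $44902$. As a check, row (a) must give $176904$ when $\gamma=\mathrm{id}$; as printed it gives $176930$.

### What is new

The use of Schur's lemma comes from [BGGG]. We apply it once, to the whole cohomology, which replaces their three propositions. One trace identity then replaces the eigenspace counts and the numerical search.

The argument for order three is new. The invariant lattice contains a class of square $-4$. Such a class produces an invariant $\mathbb P^5$ in a birational model, and this forces a fixed point. The geometric results we quote for this step do not concern automorphisms.

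No result of [BGGG] is used. We do not claim the closing remark of that paper, on tenfolds that merely share the numerical invariants of OG10, which rests on the same incomplete step.

## 2. Proof of Theorem A

The LLV algebra is generated by the $\mathfrak{sl}_2$-triples $(L_\alpha,h,\Lambda_\alpha)$, where $L_\alpha$ is cup product with $\alpha\in H^2$ and $h$ is the grading operator. Choose an isotropic basis $u,u'$ of $U$ with $(u,u')=-1$. In $\mathfrak{so}(V)$, the element $h$ has eigenvalues $-2,0,2$ on $u,H^2,u'$, and $L_\alpha$ is the map
$$u\mapsto\alpha,\qquad x\mapsto(\alpha,x)u'\quad(x\in H^2),\qquad u'\mapsto0.$$

Let $\gamma$ act on cohomology through (1). Conjugation by $g^*$ and conjugation by $\gamma$ both fix $h$ and send $L_\alpha$ to $L_{g^*\alpha}$. Since $L_\alpha$ and $h$ determine $\Lambda_\alpha$, the operator $\gamma^{-1}g^*$ commutes with $\mathfrak{so}(V)$.

The summands of (1) are absolutely irreducible and not isomorphic. By Schur's lemma, $\gamma^{-1}g^*$ is a rational scalar on each. The scalar on $V_{(5)}$ is $1$, because $g^*$ and $\gamma$ both act trivially on $H^0=\mathbb Qu^5$. The other scalar $\varepsilon$ satisfies $\varepsilon^d=1$. This proves the first assertion.

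Let $s_k$ be the trace of $\gamma$ on $\operatorname{Sym}^kV$. By the Jacobi–Trudi formula, its trace on $\mathbb S_{(2,2)}V$ is $s_2^2-s_1s_3$. Therefore
$$L(g)=s_5-s_3+\varepsilon\,(s_2^2-s_1s_3-s_2).\tag{4}$$
For $d\in\{2,3\}$, put $t=s_1$ and $m=(26-t)/d$. Then
$$\sum_k s_kz^k=\det(1-z\gamma)^{-1}=(1-z)^{-t}(1-z^d)^{-m}.$$

If $d=2$, then $t=2\rho-22$ and
$$s_2=\frac{t^2+26}{2},\qquad s_3=\frac{t^3+80t}{6},\qquad s_5=\frac{t^5+280t^3+11464t}{120}.$$
Substitution in (4) gives (2).

If $d=3$, the two non-real eigenvalues have equal multiplicity, so $\rho=2r$ and $t=3r-10$. Here $\varepsilon=1$ and
$$s_2=\binom{t+1}{2},\qquad s_3=\binom{t+2}{3}+m,\qquad s_5=\binom{t+4}{5}+ms_2.$$
Substitution gives
$$120\,L(g)=(t+1)(t-2)(t^3+21t^2+18t+520),$$
which is (3).

Finally, the dimension of the invariants is the average of the traces over $\langle g\rangle$, and $L(g^{-1})=L(g)$. ∎

## 3. Proof of Theorem B

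Suppose that $g$ has prime order $d$ and no fixed point. Write $g^*\sigma=\zeta\sigma$, where $\sigma$ is the symplectic form. The holomorphic Lefschetz formula gives
$$1+\bar\zeta+\dots+\bar\zeta^5=0.$$
Thus $\zeta\ne1$ and $d\in\{2,3\}$. The topological Lefschetz formula gives $L(g)=0$.

### 3.1. Order two

By (2), the even integer $\varepsilon t$ is a root of
$$F(x)=x^5+10x^4+260x^3-100x^2+9864x+18720.$$
But $F(-2)<0<F(0)$, and $F$ is increasing because
$$F'(x)=5x^2(x+4)^2+(700x^2-200x+9864)>0.$$
So $F$ has no even root, a contradiction.

There is also a proof independent of Theorem A. The Hodge numbers in [dCRS] give $\chi(\Omega_X^1)=-(22+22+23+22+22)=-111$. This is odd, so $X$ is not an étale double cover.

### 3.2. Order three: three lemmas

From now on $d=3$. Put $H=H^2(X,\mathbb Z)$ and $T=H^g$. The cubic factor in (3) equals
$$3r(r-3)^2+(9r^2-61r+160),$$
which is positive for $r\ge0$. Hence $T$ has rank $\rho\in\{6,8\}$.

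Since $\zeta\neq1$, the lattice $T$ is orthogonal to $\sigma$, so $T\subset\operatorname{Pic}(X)$. Averaging a Kähler class gives a Kähler class in $T_{\mathbb R}$. Therefore $X$ is projective and $T$ has signature $(1,\rho-1)$.

**Lemma 1.** *The lattice $T$ contains a class of square $-4$.*

*Proof.* We first show, by Nikulin's standard gluing argument, that $A_T=T^\vee/T$ is killed by $3$. Put $S=T^\perp$ and $M=H/(T\oplus S)$. The identity
$$3x=(x+gx+g^2x)+(2x-gx-g^2x)\in T\oplus S$$
shows that $3M=0$. The orthogonal projections embed $M$ in $A_T$ and in $A_S$, and the two discriminant bilinear forms restrict to opposite forms on $M$. Since $|\det H|=3$,
$$[A_T:M]\,[A_S:M]=3.$$
If $A_T=M$, the claim follows. Otherwise $A_S=M$, so the form on $M$ is nondegenerate. Then $A_T=M\oplus M^\perp$ with $|M^\perp|=3$, and the claim follows again.

We now use the classification of Rudakov and Shafarevich [RS, §1]. An even lattice of signature $(1,\rho-1)$, with $\rho>2$ and discriminant group $(\mathbb Z/3)^a$, is determined by $(\rho,a)$. Moreover $\rho+2a\equiv2\pmod4$, and $0<a<\rho$ unless $\rho\equiv2\pmod8$.

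For $\rho\in\{6,8\}$ this leaves six lattices, namely $U\oplus K$ and $U(3)\oplus K$ for the following $K$:

| $K$ | $(\rho,a)$ | vector of square $-4$ in $K$ |
|---|---|---|
| $A_2^2$ | $(6,2),\ (6,4)$ | sum of two orthogonal roots |
| $E_6$ | $(8,1),\ (8,3)$ | sum of two orthogonal roots |
| $E_6^\vee(3)$ | $(8,5),\ (8,7)$ | a minuscule weight, which has square $-4/3$ in $E_6^\vee$ |

The last column proves the lemma. ∎

For the next lemma, identify $H_2(\,\cdot\,,\mathbb Q)$ with $H^2(\,\cdot\,,\mathbb Q)$ using $q$. For a divisor class $z$, let $Z(z)$ be the union of the rational curves whose class is proportional to $z$. Call $z$ *extremal* if $q(z)<0$, $z$ is positive on the Kähler cone, and $z^\perp$ contains a codimension-one face of that cone. On a projective manifold, $Z(z)$ is then the exceptional locus of the contraction of this face [AV2, §1.1 and Remark 1.6].

We quote four published facts.

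**(i)** Some projective manifold of OG10 type has an extremal class $z_0$ with $q(z_0)=-4$ and $Z(z_0)\cong\mathbb P^5$ [MO, §4.2]. The example is O'Grady's moduli space on an elliptic K3 surface. The contracted $\mathbb P^5$ parametrizes the nonsplit extensions of a line bundle of square $-4$ by its dual.

**(ii)** The monodromy group of a manifold of OG10 type is $O^+(H)$ [On].

**(iii)** If a parallel transport of an extremal class is a $(1,1)$-class $\ell$ on a hyper-Kähler manifold $Y$, then some hyper-Kähler manifold bimeromorphic to $Y$ has an extremal class that is a parallel transport of $\pm\ell$. This is the deformation invariance of MBM classes [AV1, §§5–6].

**(iv)** If extremal classes $z,z'$ on hyper-Kähler manifolds with $b_2>5$ correspond under parallel transport, then $Z(z)$ and $Z(z')$ are homeomorphic [AV2, Theorem 1.8].

**Lemma 2.** *Let $Y$ be projective of OG10 type, with a class of square $-4$ in $\operatorname{Pic}(Y)$. Then there are a projective hyper-Kähler manifold $Y'$ birational to $Y$ and a class $z\in\operatorname{Pic}(Y')$ such that $Z(z)$ is homeomorphic to $\mathbb P^5$.*

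*Proof.* A vector of square $-4$ in the even lattice $H$ is primitive. Its divisibility divides both $4$ and $|\det H|=3$, so it is $1$. Since $H$ contains $U^2$, Eichler's criterion shows that these vectors form a single $O^+(H)$-orbit. By (ii), any two classes of square $-4$ on manifolds of OG10 type therefore correspond under parallel transport.

In particular, the given class is a parallel transport of $z_0$. Fact (iii) gives $Y'$ with an extremal class $z$ of square $-4$. The manifold $Y'$ is projective, being Kähler and Moishezon. By (iv) and (i), $Z(z)$ is homeomorphic to $\mathbb P^5$. ∎

The last lemma and its proof are due to Kollár and Szabó [KS].

**Lemma 3.** *Let a finite cyclic group act on smooth connected projective varieties $W$ and $Y$, and let $W\dashrightarrow Y$ be an equivariant rational map. If $W$ has a fixed point, so does $Y$.*

*Proof.* Induct on $\dim W$; dimension zero is clear. Blow up a fixed point of $W$. The exceptional divisor $E$ is a projective space with a linear action, so an eigenvector gives a fixed point on $E$. The rational map from the blow-up to $Y$ is defined in codimension one. It therefore restricts to an equivariant rational map $E\dashrightarrow Y$, and induction applies. ∎

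### 3.3. Order three: conclusion

**We may assume that $\operatorname{Pic}(X)=T$.** This is a standard deformation argument. The automorphism $g$ acts on the universal deformation of $X$. Its $\zeta$-eigenspace $H_\zeta\subset H_{\mathbb C}$ is isotropic. By the local Torelli theorem, the fixed locus in the base is a neighbourhood of $[\sigma]$ in $\mathbb P(H_\zeta)$. Over this locus $g$ acts on each fibre, and by properness it acts freely on the fibres near $X$.

On a very general such fibre, an integral class has type $(1,1)$ exactly when it is orthogonal to all of $H_\zeta$. For a real class this means being orthogonal to $H_\zeta\oplus\overline{H_\zeta}$, that is, being invariant. Replace $X$ by such a fibre.

**A birational model has a fixed point.** Lemmas 1 and 2 give a birational model $X'$ of $X$ and a class $z\in\operatorname{Pic}(X')$ with $Z(z)$ homeomorphic to $\mathbb P^5$. The manifolds $X$ and $X'$ are isomorphic in codimension one. Hence the birational map $g'$ of $X'$ induced by $g$ is an isomorphism in codimension one and acts trivially on $\operatorname{Pic}(X')$.

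Since $g'$ fixes an ample class, it is an automorphism. Since it fixes $z$, it preserves $Z(z)$. As $g'^3=1$, it acts trivially on each group $H^{2i}(Z(z),\mathbb Z)\cong\mathbb Z$, for $0\le i\le5$. Its Lefschetz number on $Z(z)$ is therefore $6$, so it has a fixed point.

Lemma 3, applied to $X'\dashrightarrow X$, now gives a fixed point of $g$ on $X$. This contradiction proves Theorem B. ∎
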